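\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}

\title[A short proof of Ore's theorem on planar algebras]{A short proof of Ore's theorem on subfactor planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palcoux proved that if the biprojections of an irreducible subfactor planar algebra form a distributive lattice, then a single minimal $2$-box projection generates the identity biprojection. This article gives a short proof, by showing that the product of the complements of the maximal proper biprojections is nonzero. The argument uses elementary identities for Jones projections, and involves neither the coproduct nor intermediate planar algebras. It also yields the top Boolean form of the theorem, the bound on the number of generators, and the dual Ore's theorem for finite groups.
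\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subgroups of a finite group $G$ can be read off from the subfactor $(R \subseteq R \rtimes G)$ of an outer action, since they correspond to its intermediate subfactors \cite{nk}. For an arbitrary irreducible subfactor of finite index \cite{jo2}, the intermediate subfactors still form a finite lattice \cite{wa}, which appears in the planar algebra \cite{jo4} as the lattice of biprojections \cite{bi}. So one may ask which theorems on subgroup lattices hold for biprojection lattices. We are concerned with the following one, from 1938.

\begin{theorem}[Ore, {\cite[Theorem 7]{or}}] \label{oreintro}
If an interval of finite groups $[H,G]$ is distributive, then $G$ is generated by $H$ and one further element.
\end{theorem}

\noindent Its planar algebraic version was conjectured and then proved by Palcoux.

\begin{theorem}[Palcoux, {\cite[Theorems 1.2 and 5.9]{pa}}] \label{mainintro}
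If the biprojection lattice of an irreducible subfactor planar algebra $\mathcal{P}$ is distributive, or just top Boolean, then some minimal projection of $\mathcal{P}_{2,+}$ generates the identity biprojection.
\end{theorem}

\noindent The purpose of this article is to give a simpler proof. Let $b_1, \dots, b_n$ be the maximal proper biprojections. They need not commute, but we can still form the ordered product
$$\Phi = (\id - b_n) \cdots (\id - b_1).$$
If $\Phi = 0$, then the first partial product to vanish gives a relation $b_1 \wedge \dots \wedge b_{k-1} \le b_k$, which distributivity forbids. So $\Phi$ is nonzero in some matrix block of $\mathcal{P}_{2,+}$, and a generic rank one projection of this block lies under no $b_k$.

Only a weak consequence of distributivity is used (Definition \ref{irr}), so the theorem obtained is somewhat more general. The same computation in a group algebra proves the dual Ore's theorem without induced representations (the notation is recalled in Definition \ref{fix}).

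\begin{theorem}[Palcoux, {\cite[Theorem 1.3]{pa}, \cite{p4}}] \label{dualintro}
If an interval of finite groups $[H,G]$ is distributive, then $H = G_{(V^H)}$ for some irreducible complex representation $V$ of $G$.
\end{theorem}

Theorem \ref{mainintro} was first obtained in \cite{p1} for central biprojections and for small lattices. To our knowledge, the only earlier proof of the general case is that of \cite{pa}, of which \cite{p4} is a group theoretic translation. That proof reduces to a Boolean lattice and then inducts on its rank, passing to the planar algebra above an atom and carrying a generator back. This relies on the description of the $2$-box spaces of intermediate planar algebras, on exchange relations, and on Liu's results on the coproduct \cite{li}, including the Schur product theorem; see \cite[Sections 4 and 5]{pa}. None of these is needed here. We keep only the dictionary between biprojections and intermediate subfactors, which is also the setting of \cite{pa}.

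Several ideas below come from earlier work. The induction is modelled on a classical argument about coverings of a group by subgroups \cite{mc,bfs}, recalled in Section \ref{groups}. The choice of a generic line in a matrix block is from \cite{p1} and \cite[Proposition 5.1]{pa}. Testing an inclusion-exclusion expression block by block is the method of \cite{bp,p3}. There the expression is a number, the Euler totient, whose non-vanishing for Boolean lattices is left as a conjecture; here it is the operator $\Phi$ (see Remark \ref{euler}). Commutative products of the same shape, over minimal normal subgroups, are familiar in group algebras \cite{jlp}. What we add is that the noncommutative product $\Phi$ is nonzero for an elementary reason.

The whole proof of Theorem \ref{mainintro} consists of Lemma \ref{lattice}, Lemma \ref{commutant}, Proposition \ref{product} and Theorem \ref{main}. The standard facts it uses are stated in Section \ref{bipro}.

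\section{Basics on finite lattices}

A finite lattice $(L,\wedge,\vee)$ has a least element $\hat{0}$ and a greatest element $\hat{1}$. Its \emph{coatoms} are the maximal elements other than $\hat{1}$, and its \emph{atoms} are the minimal elements other than $\hat{0}$. We write $[a,b]$ for the interval $\{c \in L \mid a \le c \le b\}$. The lattice is \emph{distributive} if $a \vee (b \wedge c) = (a \vee b) \wedge (a \vee c)$ for all $a,b,c$, and \emph{Boolean} if in addition every element has a complement. As in \cite{pa}, it is \emph{top Boolean} if $[t,\hat{1}]$ is Boolean, where $t$ is the meet of the coatoms.

\begin{definition} \label{irr}
A sequence $(c_0, c_1, \dots, c_n)$ in a lattice is \emph{irredundant} if
$$c_0 \wedge \dots \wedge c_{k-1} \not\le c_k \quad \text{for } k = 1, \dots, n.$$
A finite lattice is \emph{top irredundant} if its coatoms can be listed as $c_1, \dots, c_n$ so that $(\hat{1}, c_1, \dots, c_n)$ is irredundant.
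\end{definition}

\begin{lemma} \label{lattice}
A finite lattice which is distributive or top Boolean is top irredundant.
\end{lemma}
\begin{proof}
Let $c_1, \dots, c_n$ be the coatoms, in any order, and let $c_0 = \hat{1}$. Under either hypothesis they lie in a distributive interval. For $i<k$ we have $c_k \vee c_i = \hat{1}$, so
\[ c_k \vee (c_0 \wedge \dots \wedge c_{k-1}) = (c_k \vee c_0) \wedge \dots \wedge (c_k \vee c_{k-1}) = \hat{1} \neq c_k. \qedhere \]
\end{proof}

\noindent The converse fails for the pentagon lattice and its direct powers. A lattice is called \emph{bottom Boolean} (resp.\ \emph{bottom irredundant}) if the reversed lattice is top Boolean (resp.\ top irredundant). Since distributivity is preserved by reversal, finite distributive lattices and bottom Boolean lattices are bottom irredundant.

\section{Ore's theorem and coverings of finite groups} \label{groups}

This section is not needed later. It presents the classical covering argument \cite{mc,bfs} in the form that Section \ref{mainsec} imitates.

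\begin{theorem} \label{ore}
If an interval of finite groups $[H,G]$ is top irredundant, then $G = \langle H,g \rangle$ for some $g \in G$.
\end{theorem}
\begin{proof}
Put $K_0 = G$ and list the coatoms so that $(K_0, K_1, \dots, K_n)$ is irredundant. Let $X_k = G \setminus (K_1 \cup \dots \cup K_k)$, so that $X_0 = G$. Any $g \in X_n$ will do, because $\langle H,g \rangle$ then lies in no coatom.

Suppose that $X_n$ is empty, and let $k$ be least with $X_k$ empty. Then $X_{k-1} \subseteq K_k$. The set $X_{k-1}$ contains some element $g$, and it is stable under left multiplication by $D = K_0 \cap \dots \cap K_{k-1}$. Hence $Dg \subseteq K_k$, and so $D \subseteq K_k$, against irredundancy.
\end{proof}

\noindent Together with Lemma \ref{lattice}, this proves Theorem \ref{oreintro}. The indicator function of $X_n$ is $(1-1_{K_n}) \cdots (1-1_{K_1})$, and it is this product that makes sense for subfactors.

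\section{Biprojections and Jones projections} \label{bipro}

General references for this section are \cite{jo2,js,jo4}. As in \cite{pa}, we write an irreducible subfactor planar algebra as $\mathcal{P} = \mathcal{P}(N \subseteq M)$, where $N \subseteq M$ is a finite index inclusion of ${\rm II}_1$ factors with $N' \cap M = \mathbb{C}$. Every irreducible subfactor planar algebra has this form \cite{po,jo4}.

Let $M$ act on $L^2(M)$ by left multiplication. By irreducibility, every von Neumann algebra $K$ with $N \subseteq K \subseteq M$ is a factor. Let $E_K : M \to K$ be the trace-preserving conditional expectation. Its extension to $L^2(M)$ is the \emph{Jones projection} $e_K$, with range $L^2(K)$. Because $E_K$ is a $K$-$K$-bimodule map,
\begin{equation} \label{jones}
e_K \text{ commutes with } K, \quad \text{and} \quad e_K y e_K = E_K(y) e_K \ \text{ for } y \in M.
\end{equation}

The basic construction $M_1 = (M \cup \{e_N\})''$ is a ${\rm II}_1$ factor, with faithful normalized trace $\tr$. The \emph{$2$-box space} $\mathcal{P}_{2,+} = N' \cap M_1$ is a finite dimensional ${\rm C}^{\star}$-algebra. It contains every $e_K$, in particular $e_1 := e_N$ and the identity $\id := e_M$. The trace-preserving conditional expectation $E : M_1 \to M$ is an $M$-$M$-bimodule map, so it sends $N' \cap M_1$ into $N' \cap M = \mathbb{C}$. Therefore
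\begin{equation} \label{scalar}
E(yz) = \tr(z)\, y \quad \text{for } y \in M \text{ and } z \in \mathcal{P}_{2,+}.
\end{equation}

A \emph{biprojection} is a nonzero projection of $\mathcal{P}_{2,+}$ whose Fourier transform is proportional to a projection. We use this notion only through the following description.

\begin{theorem}[Bisch \cite{bi}] \label{bisch}
The map $K \mapsto e_K$ is an order isomorphism from the intermediate subfactors of $N \subseteq M$ onto the biprojections of $\mathcal{P}_{2,+}$.
\end{theorem}

\noindent So the biprojections form a lattice $[e_1,\id]$, in which $e_K \wedge e_L = e_{K \cap L}$. This lattice is finite \cite{wa} (but see Remark \ref{finite}).

\begin{definition}[{\cite[Definitions 4.6 and 5.2]{pa}}]
The biprojection $\langle u_1, \dots, u_r \rangle$ \emph{generated} by projections $u_1, \dots, u_r \in \mathcal{P}_{2,+}$ is the least biprojection above all of them. We say that $\mathcal{P}$ is \emph{w-cyclic} if $\langle u \rangle = \id$ for some minimal projection $u$ of $\mathcal{P}_{2,+}$.
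\end{definition}

\section{Ore's theorem on subfactor planar algebras} \label{mainsec}

In Section \ref{groups} we used that a subgroup containing a coset of $D$ contains $D$. The next lemma replaces this fact. For $x = e_K$ it is the familiar inclusion $\{e_K\}' \cap M \subseteq K$ of \cite{jo2}; irreducibility allows any nonzero $x$ with range in $L^2(K)$.

\begin{lemma} \label{commutant}
Let $K$ be an intermediate subfactor, and let $x \in \mathcal{P}_{2,+}$ be nonzero with $e_K x = x$. Then every $y \in M$ commuting with $x$ belongs to $K$.
\end{lemma}
\begin{proof}
By \eqref{jones} and the hypotheses,
$$E_K(y)\, x = E_K(y)\, e_K x = e_K y e_K x = e_K y x = e_K x y = xy = yx.$$
Multiply on the right by $x^{\star}$ and apply $E$. By \eqref{scalar}, $\tr(xx^{\star})\, E_K(y) = \tr(xx^{\star})\, y$. Since $\tr(xx^{\star}) > 0$, we get $y = E_K(y) \in K$.
\end{proof}

\begin{proposition} \label{product}
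If $(b_0, b_1, \dots, b_n)$ is an irredundant sequence of biprojections, then
$$(\id - b_n) \cdots (\id - b_1)\, b_0 \neq 0.$$
\end{proposition}
\begin{proof}
Write $b_i = e_{K_i}$. Put $x_0 = b_0 \neq 0$ and $x_k = (\id - b_k)\, x_{k-1}$. Suppose that $x_n = 0$, and let $k$ be least with $x_k = 0$. Then $b_k x_{k-1} = x_{k-1} \neq 0$. As a polynomial in $b_0, \dots, b_{k-1}$, the operator $x_{k-1}$ commutes with $K_0 \cap \dots \cap K_{k-1}$, by \eqref{jones}. Lemma \ref{commutant} gives $K_0 \cap \dots \cap K_{k-1} \subseteq K_k$, against irredundancy.
\end{proof}

\begin{theorem} \label{main}
If the biprojection lattice of an irreducible subfactor planar algebra $\mathcal{P}$ is top irredundant, then $\mathcal{P}$ is w-cyclic.
\end{theorem}
\begin{proof}
List the coatoms so that $(\id, b_1, \dots, b_n)$ is irredundant. The algebra $\mathcal{P}_{2,+}$ is a direct sum of matrix blocks, and by Proposition \ref{product} the product $(\id - b_n) \cdots (\id - b_1)$ is nonzero in one of them, say $\End(V)$. So no $b_k$ acts as the identity on $V$, and each $b_k V$ is a proper subspace of $V$. A complex vector space is not a finite union of proper subspaces, so some nonzero $v \in V$ lies in no $b_k V$. The orthogonal projection $u \in \End(V)$ onto $\mathbb{C}v$ is a minimal projection of $\mathcal{P}_{2,+}$ lying under no coatom. Hence $\langle u \rangle = \id$.
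\end{proof}

\noindent By Lemma \ref{lattice}, this completes the proof of Theorem \ref{mainintro}. Other choices of $b_0$ give the bound of \cite[Corollary 5.10]{pa}, which is stated there for top Boolean intervals.

\begin{corollary} \label{upper}
Let $e_1 = a_0 < a_1 < \dots < a_{\ell} = \id$ be biprojections such that every $[a_{i-1},a_i]$ is top irredundant. Then $\id$ is generated by $\ell$ minimal projections.
\end{corollary}
\begin{proof}
Fix $i$, put $b_0 = a_i$, and list the coatoms of $[a_{i-1},a_i]$ so that $(b_0, b_1, \dots, b_n)$ is irredundant. As $b_k \le b_0$, the product in Proposition \ref{product} equals $(b_0 - b_n) \cdots (b_0 - b_1)$. In a block $\End(V)$ where it is nonzero, each $b_k V$ is a proper subspace of $b_0 V$. A vector of $b_0 V$ outside all of them gives a minimal projection $u_i \le a_i$ lying under none of $b_1, \dots, b_n$. Thus $a_{i-1} \vee \langle u_i \rangle = a_i$. This holds for every $i$, so $\langle u_1, \dots, u_{\ell} \rangle = \id$.
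\end{proof}

\begin{remark} \label{finite}
In the distributive case, the finiteness theorem of \cite{wa} can be avoided. A strict chain of projections in $\mathcal{P}_{2,+}$ has length at most $d = \dim \mathcal{P}_{2,+}$, so every biprojection other than $\id$ lies under a coatom. By the computation in Lemma \ref{lattice}, the successive meets of distinct coatoms decrease strictly, so there are at most $d$ coatoms. The proof of Theorem \ref{main} needs no other finiteness property of the lattice.
\end{remark}

\begin{remark} \label{euler}
The Euler totient of \cite{p3} is $\varphi(\mathcal{P}) = |M:N| \sum_b \mu(b,\id) \tr(b)$, where $\mu$ is the M\"obius function of $[e_1,\id]$. If the coatoms commute, then expanding the product $\Phi$ of the introduction and applying the crosscut theorem gives $\varphi(\mathcal{P}) = |M:N| \tr(\Phi)$. In general the expansion of $\Phi$ involves products of coatoms where $\varphi(\mathcal{P})$ involves their meets. So we make no claim on the conjecture of \cite{p3} that $\varphi(\mathcal{P}) \neq 0$ for every Boolean biprojection lattice.
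\end{remark}

\section{Applications to representations of finite groups}

The dual results of \cite{pa,p4} follow by repeating the proof of Proposition \ref{product} in the group algebra of a finite group $G$. No subfactor is needed for this.

\begin{definition} \label{fix}
For a representation $V$ of $G$ and a subgroup $H$, we write $V^H$ for the space of vectors fixed by $H$, and $G_{(V^H)}$ for the subgroup of elements of $G$ fixing every vector of $V^H$.
\end{definition}

\begin{theorem} \label{dual}
Let $H \subseteq K$ be subgroups of $G$ with $[H,K]$ bottom irredundant. Then $K \cap G_{(V^H)} = H$ for some irreducible complex representation $V$ of $G$.
\end{theorem}
\begin{proof}
Put $A_0 = H$, and list the atoms $A_1, \dots, A_n$ of $[H,K]$ so that $A_k$ is not contained in $L_{k-1} := \langle A_0, \dots, A_{k-1} \rangle$. In $\mathbb{C}G$, let
$$s_k = \frac{1}{|A_k|} \sum_{g \in A_k} g, \qquad x_0 = s_0, \qquad x_k = (1 - s_k)\, x_{k-1}.$$
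Suppose that $x_k = 0$ with $k$ least. Then $x_{k-1} = s_k x_{k-1}$ is nonzero and invariant under left multiplication by $A_k$, so its support contains a coset $A_k g$. This support lies in $L_{k-1}$, so $A_k \subseteq L_{k-1}$, a contradiction.

Thus $x_n \neq 0$, and by Maschke's theorem $x_n V \neq 0$ for some irreducible representation $V$. Since $s_0 s_k = s_k s_0 = s_k$, we have $x_n = (s_0 - s_n) \cdots (s_0 - s_1)\, s_0$. If some atom $A_k$ fixed $V^H = s_0 V$ pointwise, then $s_0 - s_k = (1-s_k)s_0$ would vanish on $V$, and so would $x_n$. Hence the subgroup $K \cap G_{(V^H)} \in [H,K]$ contains no atom, and it equals $H$.
\end{proof}

\noindent Taking $K = G$ proves Theorem \ref{dualintro}, as well as its bottom Boolean form \cite[Corollary 6.10]{pa}. We also recover \cite[Corollary 6.11]{pa}, with its refinement to core-free subgroups.

\begin{corollary}
Let $H_0 < H_1 < \dots < H_{\ell} = G$ be subgroups such that every $[H_{i-1},H_i]$ is bottom irredundant and $H_0$ contains no nontrivial normal subgroup of $G$. Then some direct sum of $\ell$ irreducible complex representations of $G$ is faithful.
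\end{corollary}
\begin{proof}
Let $V_i$ be given by Theorem \ref{dual} for $[H_{i-1},H_i]$, and let $Z$ be the kernel of $V_1 \oplus \dots \oplus V_{\ell}$. Then $Z \cap H_i \subseteq H_{i-1}$ for every $i$. Descending from $Z \subseteq H_{\ell}$, we get $Z \subseteq H_0$. As $Z$ is normal in $G$, it is trivial.
\end{proof}

\end{document}
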